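\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm}{Theorem~1}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\ZZ{\mathbb Z}
\def\kk{\mathbf k}
\def\surf{\mathbf S}
\def\Tri{\triangle}
\def\surfo{\mathbf S_\Tri}
\def\TT{\mathbf T}
\def\PP{\mathbf P}
\def\LL{\mathbf L}
\def\D{\mathcal D}
\def\K{\mathcal K}
\def\EE{\mathcal E}
\def\wt{\widetilde}
\def\Hom{\operatorname{Hom}}
\def\BT{\operatorname{BT}}
\def\BTv{\overline{\BT}}
\def\ST{\operatorname{ST}}
\def\SBr{\operatorname{SBr}}
\def\Stap{\operatorname{Stab}^\circ}
\def\FQuad{\operatorname{FQuad}}
\def\proj{\operatorname{proj}}

\title[Spherical twists on surfaces with punctures]{Marked surfaces with punctures:\\ faithfulness of spherical twists}
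\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\surf$ be a marked surface with non-empty boundary and any number of punctures, and let $\D$ be the 3-Calabi-Yau category of a triangulation of $\surf$. We show that the spherical twist group of $\D$ is the braid twist group of the decorated surface $\surfo$ modulo one local relation: taking a decoration twice around a puncture is trivial. This extends Qiu's theorem for unpunctured surfaces. It follows that the corresponding Bridgeland--Smith spaces of stability conditions are simply connected.

\vskip .3cm
\noindent{\it Key words:} spherical twists, orbifold braid groups, skew-gentle algebras, stability conditions
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

\subsection{Twist groups of Calabi-Yau categories}
A triangulation $\TT$ of a marked surface $\surf$ determines a quiver with potential, a Ginzburg algebra $\Gamma_\TT$ and a 3-Calabi-Yau category $\D_{fd}(\Gamma_\TT)$. The twists along the simple modules generate a group $\ST(\Gamma_\TT)$ of autoequivalences. For a polygon this is the classical braid group \cite{KS,ST}. For every \emph{unpunctured} surface, Qiu \cite{Q} identified it with the braid twist group of the decorated surface $\surfo$. King--Qiu \cite{KQ} went on to prove that the principal component of the space of stability conditions is then simply connected.

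\subsection{Punctures}
A puncture forces a new relation, since a decoration that travels twice around it acts trivially. This is the relation in Allcock's pictures of the Artin groups of types $D$ and $\wt D$ \cite{All}. Qiu--Zhou \cite{QZ} imposed it on an arbitrary surface with boundary, calling the punctures \emph{vortices}. They identified the resulting group $\BTv(\surfo)$ with the cluster braid group and with the fundamental group of a moduli space of quadratic differentials. This gives a surjection $\iota\colon\BTv(\surfo)\to\ST(\Gamma_\TT)$, but does not determine its kernel.

For the once-punctured disc, $\iota$ is injective by the Dynkin case \cite{BT,QW}. Framed 2-Calabi-Yau actions of arbitrary Artin groups were recently treated in \cite{OAI}. The Artin groups of quivers that arise from punctured surfaces, however, account only for discs with at most two punctures.

\subsection{The result}
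\begin{thm}
Let $\surf$ be a marked surface with non-empty boundary and any number of punctures, and let $\TT$ be a tagged triangulation of $\surfo$. Then
\[\iota\colon\BTv(\surfo)\longrightarrow\ST(\Gamma_\TT)\]
is an isomorphism. More precisely, if $\iota(g)$ fixes every simple $\Gamma_\TT$-module up to isomorphism, then $g=1$.
\end{thm}

There is no condition on the genus, the boundary or the characteristic. Simple connectedness of the stability spaces follows (Corollary~\ref{cor:stab}). Closed surfaces are not covered; see \S\ref{sec:further}.

\subsection{The method}
The proof in \cite{Q} reads a closed arc off the string complex of its spherical object. We use instead only the arcs that avoid a \emph{cut}, in the spirit of \cite{IQZ}. Their objects come from a skew-gentle algebra, whose surface is the surface with binaries of \cite{QZZ}. An extra grading singles out a largest subsurface across which the cut can be moved. These moves are confluent, and this gives the theorem.

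Several ideas are borrowed. Detecting braid generators by an extreme degree goes back to \cite{BT}, and to \cite{LQ} for dual generators. Moves across subsurfaces appear in the Kakimizu complex \cite{PS} and in noncrossing partitions of surfaces \cite{Re}. The separate treatment of two tubes is modelled on the factored translations of McCammond--Sulway \cite{MS}. The confluence argument is Takahashi's \cite{Ta}.

\section{Preliminaries}\label{sec:pre}

\subsection{Decorated marked surfaces}
Let $\surf$ be a marked surface in the sense of \cite{FST}, with $\partial\surf\ne\emptyset$ and set of punctures $\PP$. Then $\surfo$ is $\surf$ with a set $\Tri$ of interior points, the \emph{decorations}, one for each triangle of a triangulation. A simple arc is a \emph{closed arc} if it joins two different decorations, an \emph{L-arc} if it joins a decoration to itself, and a \emph{collision path} if it joins a decoration to a puncture.

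Let $\SBr$ be the braid group of $\Tri$ in $\surf-\PP$, regarded as a group of mapping classes. Its normal subgroup $\BT$ is generated by the braid twists $B_\eta$ along closed arcs. For $|\Tri|\ge3$, adding up the paths of the decorations gives (see \cite[\S2]{QZ})
\begin{equation}\label{eq:AJ}
\SBr/\BT\cong H_1(\surf-\PP).
\end{equation}
For a collision path $\delta$, let $L_\delta\in\SBr$ be the Dehn twist along the curve surrounding $\delta$. Let $\LL$ be the normal subgroup generated by all $L_\delta^2$, and put
\[\BTv(\surfo)=\BT/(\BT\cap\LL).\]
If $\delta$ meets a closed arc $e$ only at an endpoint, then $(B_eL_\delta)^2=(L_\delta B_e)^2$. Hence
\begin{equation}\label{eq:comm}
B_e\text{ and }B_{L_\delta(e)}\text{ commute modulo }\LL.
\end{equation}

\subsection{The 3-Calabi-Yau categories}
Fix an algebraically closed field $\kk$. Let $\Gamma_\TT$ be the complete Ginzburg algebra of the quiver with potential of $\TT$ \cite{LF}. Its simples $S_e$ are indexed by the closed arcs $e$ dual to $\TT$. We use the following known result.

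\begin{theorem}[{\cite{KQ}, \cite[Theorems C and D]{QZ}}]\label{thm:QZ}
The $B_e$ generate $\BTv(\surfo)$. This group is isomorphic to the cluster braid group at $\TT$, with its standard generators, and to the fundamental group of the space $\FQuad(\surf)$ of $\surf$-framed signed quadratic differentials. Sending $B_e$ to the twist along $S_e$ defines a surjection $\iota$ onto $\ST(\Gamma_\TT)$, compatible with flips.
\end{theorem}

A flip induces an equivalence that replaces the standard heart by a simple tilt \cite{KY}. An autoequivalence fixing the simples of a heart also fixes those of its simple tilts. So Theorem~1 does not depend on $\TT$.

\begin{lemma}\label{lem:enlarge}
Let $(\surf^+,\TT^+)$ be obtained by attaching triangles along boundary segments. If a word $g$ in the old generators fixes the old simples, then it fixes all simples. Moreover, Theorem~1 for $\surf^+$ implies Theorem~1 for $\surf$.
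\end{lemma}
\begin{proof}
The old simples generate $\D_{fd}(\Gamma_\TT)$ inside $\D_{fd}(\Gamma_{\TT^+})$. Let $S$ be a new simple and $X=\iota(g)S$. The only new composition factor in the cohomology of $X$ is one copy of $S$, in degree $0$. For old $S'$ we have $\Hom^{\le0}(S',X)=0=\Hom^{\le0}(X,S')$. So no old simple occurs in the socle of the lowest cohomology or in the top of the highest one. Thus $X\cong S$.

Theorem~1 for $\surf^+$ now gives $g\in\LL^+$. Forgetting the new strands fixes $g$ and maps $\LL^+$ to $\LL$.
\end{proof}

\subsection{The initial triangulation}\label{sec:ini}
We may therefore add marked points and choose $\TT$ freely. We put each puncture in a self-folded triangle. In the dual graph $G$ it is then enclosed by a \emph{fork}: two edges, the \emph{prongs}, running from a \emph{base} to a \emph{tip}. We require that each base has just one further edge. By inserting triangles with a boundary side, we subdivide all other edges of $G$ many times. In particular, bases and trivalent vertices are far apart.

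The potential is now the sum of the 3-cycles of the internal triangles. As in \cite[\S5.1]{Q}, $\D_{fd}(\Gamma_\TT)$ is the perfect derived category of the formal Ext algebra $\EE$ of the simples. The vertices of its quiver are the edges of $G$. Its arrows are the angles at the decorations other than tips, where a fork counts as one edge and an angle next to it gives one arrow for each prong. All full turns from an edge to itself are equal and span the socle. Paths that change decoration vanish, as do paths from one prong to the other.

\subsection{The graded category}
Let $H$ be the quotient of $H_1(\surf-\Tri-\PP)$ in which the loops around all decorations become one element $q$, and the loops around all punctures become $q^{-1}$. Thus $H\cong\langle q\rangle\times H_1(\surf)$. Let $\wt\surf$ be the corresponding cover. Paths in $\EE$ lift to $\wt\surf$, and the relations are homogeneous. We obtain a covering category $\wt\EE_G$ whose objects are the lifted edges. Put $\K=K^b(\proj\wt\EE_G)$, with indecomposable projectives $P_{\tilde e}$.

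For $X\in\K$, let $T_X(Y)$ be the cone of
\[\bigoplus_{h\in H}\Hom^\bullet(hX,Y)\otimes hX\longrightarrow Y.\]
Totalization $\K\to\D_{fd}(\Gamma_\TT)$ takes $P_{\tilde e}$ to a shift of $S_e$ and commutes with twists. It preserves the number of terms of a minimal complex.

Elements of $\BT$ and of $\LL$ act trivially on $H$. We lift them so that they fix the preimage of $\partial\surf$. Orientations are chosen so that a full turn is a map $P_{\tilde e}\to qP_{\tilde e}$ and $B_e(\tilde e)=q^{-1}\tilde e$.

We assume $\operatorname{char}\kk=0$ except in \S\ref{sec:end}, where this is removed.

\section{From arcs to graded objects}\label{sec:obj}
In this section objects are considered up to the shift $[1]$.

\subsection{Closed arcs}
\begin{lemma}\label{lem:X}
There are objects $X_{\tilde\eta}\in\K$, indexed $H$-equivariantly by the lifted closed arcs, such that $X_{\tilde e}=P_{\tilde e}$ for $e\in G$ and
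\[X_{B_\alpha(\tilde\eta)}=T_{X_{\tilde\alpha}}(X_{\tilde\eta}),\qquad X_{r\tilde\eta}=X_{\tilde\eta}\quad(r\in\LL).\]
\end{lemma}
\begin{proof}
Identify $K_0(\K)\otimes\mathbb F_2$ with the first mod $2$ homology of $\wt\surf$ relative to the ends over $\Tri$. Both are free over $\mathbb F_2[H]$ on the edges of $G$. Evaluation on edges shows that $T_{P_{\tilde e}}$ and $B_e$ act in the same way. (For the two prongs of a fork, the contributions of the two common endpoints cancel.) The group $\LL$ acts trivially, since $L_\delta$ lifts to a product of disjoint Dehn twists.

By \eqref{eq:AJ}, $\BT$ is transitive on closed arcs. So we can write $\tilde\eta=rg(\tilde e)$, with $r\in\LL$ and $g$ a word in the generators. Put $X_{\tilde\eta}=T_gP_{\tilde e}$, where $T_g$ is the corresponding word in twists. We must check that $rg(\tilde e)=\tilde f$, for an edge $f$, implies $T_gP_{\tilde e}=P_{\tilde f}$.

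In this case $gB_eg^{-1}=B_f$ modulo $\LL$. So the twist along $S_f$ acts on $X=\iota(g)S_e$ as $[-2]$. This twist does not change the multiplicities of the other simples in each cohomology of $X$, so they all vanish. Being spherical, $X$ is then a shift of $S_f$. Hence $T_gP_{\tilde e}=hP_{\tilde f}$ for some $h\in H$, and the class in $K_0$ gives $h=1$.
\end{proof}

\subsection{Cuts and orbifolds}
Join each tip of $G$ to its puncture and each other decoration to $\partial\surf$, by disjoint arcs that avoid $G$. We arrange that at least three arcs end on each boundary component. Call this system $C_0$, and call its endpoints outside $\Tri$ the \emph{feet}.

\begin{definition}
A \emph{cut} is a system $C$ of disjoint arcs matching the decorations with the feet. Its arcs that end at punctures are \emph{slits}. Their decorations are \emph{inner}, and the other decorations are \emph{outer}. We write $\Sigma_C$ for $\surf$ cut along $C$. A \emph{sheet} is a component of its preimage in $\wt\surf$.
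\end{definition}

The group $\SBr$ is transitive on cuts. The stabilizer of $C$ is generated by the \emph{slit twists} $L_\delta$, where $\delta$ is a slit. Each sheet is the $H_1(\surf)$-cover of $\Sigma_C$. We co-orient $C$ so that crossing it to the positive side multiplies the sheet by $q$.

Collapsing each slit to a cone point of order $2$ turns $\Sigma_C$ into an orbifold. Give it a hyperbolic metric in which the outer decorations and the boundary intervals between consecutive feet are ideal vertices. We call the latter feet as well. A \emph{chord} is a geodesic in the universal cover joining two lifts of outer decorations.

Take $C=C_0$ for the moment. The edges in one sheet span a subcategory $A\subset\wt\EE_G$. It covers a skew-gentle algebra of finite global dimension, whose trivial extension is $\EE$ (cf.\ \cite{Sch}). So induction $i\colon K^b(\proj A)\to\K$ satisfies
\begin{equation}\label{eq:rep}
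\Hom(iE,q^m\,iE')=\begin{cases}\Hom_A(E,E')&m=0,\\ \Hom_A(E',E)^\vee&m=1,\\0&\text{otherwise.}\end{cases}
\end{equation}
In the universal cover $G$ becomes a tree of chords, a fork giving a chord through a cone point. We use the geometric model of gentle algebras \cite{OPS} and its $\ZZ_2$-equivariant version \cite{AB,Am}, pulled back to this cover.
\begin{enumerate}[label=(G\arabic*)]
\item Chords give objects of $K^b(\proj A)$. Morphisms are computed by summing over the deck group. A common endpoint gives one morphism, along the angle, and a crossing gives one in each direction. The sides of a triangle of chords form an exact triangle. If $j$ is the half turn about a cone point, the chord $(x,jx)$ splits as $W(x)\oplus W(jx)$. Here $W(x)$, $W(y)$ and $(x,y)$ form an exact triangle whenever $y\ne x,jx$. (These are the models of types $A$ and $D$.)
\item For a finite-dimensional complex $M$, the functor $\Hom^\bullet(-,M)$ on chords is a direct sum $\bigoplus_\ell F_\ell\otimes V_\ell$, whose summands are permuted by the deck group. Each $\ell$ is a complete geodesic that joins two feet or covers a closed geodesic, and $V_\ell$ is finite-dimensional. The value of $F_\ell$ is $\kk$ on chords crossing $\ell$, and $0$ on the others. (This is the classification by strings and bands.)
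\end{enumerate}
Let $\eta\subset\Sigma_C$ join an outer decoration to an inner one $z$. Its lift ending at a fixed lift of $z$ starts at some $x$, and we associate $W(x)$ with $\eta$. We label the summands so that this is correct for the prongs.

\begin{lemma}\label{lem:good}
For every $\varphi\in\SBr$ there is an equivalence $K^b(\proj\wt\EE_{\varphi G})\to\K$ taking $P_{\tilde e}$ to $X_{\tilde e}$ for all lifted edges of $\varphi G$.
\end{lemma}
\begin{proof}
Suppose this holds for $G'=\varphi G$. By Lemma~\ref{lem:X} it holds for the images of $G'$ under $\BT$. It also holds for the image under a slit twist, which just exchanges the objects of two prongs. By \eqref{eq:AJ} it remains to treat the braid that moves every vertex of a simple cycle of $G'$, other than a fork, to the next vertex.

The image $G''$ is obtained by sliding each edge $f$ attached to the cycle along the next edge $e$ of the cycle. Take a cut of $G'$, with arbitrary feet on $\partial\surf$, that avoids the angles between these $f$ and $e$. It is a cut of $G''$ too, and \eqref{eq:rep} and (G1) apply to it. The object of a new edge is the cone of the angle between $e$ and $f$, so it is induced from its chord.

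By (G1), the morphisms between the edges of $G''$ in a sheet are given by the angles of $G''$. Their cohomological degrees define a class in $H^1(\surf)$, which vanishes on the sheet. After shifting, these objects therefore form a tilting subcategory. By \eqref{eq:rep}, as in \cite[Theorem~3.1]{Ri}, the induced objects in all sheets form a tilting subcategory of $\K$ isomorphic to $\wt\EE_{G''}$.
\end{proof}

So $A$, $i$, \eqref{eq:rep}, (G1) and (G2) are available for every cut $C=\varphi C_0$.

\begin{lemma}\label{lem:dict}
Let $\eta\subset\Sigma_C$ be a closed arc. If it has an outer end, then $X_{\tilde\eta}$ is induced from its chord or from its object $W(x)$. Otherwise, for any triangle in $\Sigma_C$ with base $\eta$ and outer apex, $X_{\tilde\eta}$ is the cone of the angle at the apex.
\end{lemma}
\begin{proof}
Consider a triangle $\alpha,\beta,\eta$ with distinct vertices and outer apex $\alpha\cap\beta$. Suppose the claim holds for $\alpha$ and $\beta$. By (G1) and \eqref{eq:rep}, the space of morphisms from all lifts of $\alpha$ to $\tilde\beta$ is one-dimensional. Since $\eta=B_\alpha^{\pm1}(\beta)$, Lemma~\ref{lem:X} shows that $X_{\tilde\eta}$ is the cone of the angle. By (G1), the claim holds for $\eta$.

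For arcs with an outer end we now induct on the number of crossings with the triangulation, as in \cite[\S3.4]{Q}. If $\eta$ passes through the triangle of an outer decoration other than its endpoints, we split it there. Otherwise, by \S\ref{sec:ini}, $\eta$ is an edge up to slit twists, or it is obtained from the edge next to a fork by twisting along both prongs. In the last case its object is the cone of the angle between that edge and the chord of the fork, as required.
\end{proof}

\subsection{Tests}
\begin{definition}
A \emph{test} is a closed arc, or an L-arc or simple closed curve which does not bound a disc with at most one decoration in its interior. Such a disc may contain punctures. Tests that are simple closed curves are called \emph{closed tests}, and the others \emph{arc tests}. A \emph{special disc} in $\Sigma_C$ is a disc with exactly two slits.
\end{definition}

Let $\lambda\subset\Sigma_C$ be a test that is an L-arc at $z$. Choose a side of $\lambda$ from which $\partial\surf$ can be reached. A \emph{roof} is an empty embedded triangle on this side, with base $\lambda$ and apex a decoration other than $z$. It is \emph{adapted} to a cut if it avoids the cut and its apex is outer.

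\begin{lemma}\label{lem:L}
The cone $X_{\tilde\lambda}$ of the angle at the apex of an adapted roof depends neither on the roof nor on the cut.
\end{lemma}
\begin{proof}
First fix the roof, with sides $\eta,\eta'$. The space $\Hom^\bullet(X_{\tilde\eta},X_{\tilde\eta'})$ is spanned by the apex angle and at most one more morphism, located at $z$. The latter joins the same two lifts only if the curve parallel to $\lambda$ on the side of the roof bounds a suborbifold $O'$ disjoint from $\partial\surf$. The two cohomological degrees then differ by the winding number of this curve. By Poincar\'e--Hopf this is $2\chi^{\rm orb}(O')$, up to a sign fixed by the orientation. It is non-zero because $\lambda$ is a test. So the apex angle is singled out independently of the cut.

Next take two roofs that span a quadrilateral with base $\lambda$ and top side $e$. The braid group of the chosen side is transitive on such quadrilaterals. So some cut avoids this one and has both ends of $e$ outer. Angles at the apex compose, so $X_{\tilde\eta}\to X_{\tilde\eta'}$ induces an isomorphism on morphisms from every lift of $e$. Hence $T_{X_{\tilde e}}$ fixes the first cone. But $B_e^{\pm1}$ takes the first roof to the second, so the cones agree.

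Finally, roofs correspond to arcs from one end of $\lambda$ to the decorations on the chosen side, of which there are at least two. Any two such arcs are connected by a sequence in which consecutive arcs are disjoint and end at different decorations \cite[Proposition~7.2]{HW}.
\end{proof}

In a special disc with slit twists $L_1,L_2$, the closed arcs are $L_1^aL_2^b(e)$. They fall into four classes modulo even twists. We group these into two \emph{tubes}, according to the parity of $a+b$.

\begin{lemma}\label{lem:tube}
Over $A$, these four objects are exceptional, and objects in different tubes are orthogonal. The two objects of one tube have a one-dimensional $\Hom^\bullet$ in each direction, and both compositions vanish.
\end{lemma}
\begin{proof}
Take a triangle on $e$ with outer apex. Its two other sides and their slit twists give four objects $W$. By (G1) they form the quiver of type $\wt A_3$ with two sources and two sinks. By Lemma~\ref{lem:dict} our objects are the cones of its four arrows. These are the quasi-simples of its two tubes of rank two.
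\end{proof}

\section{Clear tests}\label{sec:clear}

\subsection{An intersection formula}
Let $\deg\colon H\to\ZZ$ be the intersection number with $C_0$, so that $\deg q=1$. Number the sheets of $C_0$ accordingly, and put
\[F(X)=\bigoplus_{e\in G,\ \deg\tilde e\ge2}\Hom^\bullet(X,P_{\tilde e}).\]
A \emph{grading} of a curve or connected subsurface is a lift to the cyclic cover $\wt\surf/\ker(\deg)$. For a graded arc test $\alpha$ avoiding some cut, $n(\alpha)=\dim F(X_{\tilde\alpha})$ is finite and independent of the cut. It is invariant under $\LL$, and $n(\alpha)\le n(q\alpha)$.

Fix a cut $C$ and a sheet. By adjunction and (G2), $F\circ i$ is a locally finite sum $\bigoplus F_\ell\otimes V_\ell$ on chords. We call the $\ell$ with $V_\ell\neq0$ \emph{lines}.

Every test in $\Sigma_C$ straightens to a geodesic without crossing cone points. The only degenerate case is the boundary of a special disc, which becomes a doubled segment. An end at an inner decoration consists of the geodesic followed by a path around the slit. The signed length of this path is its \emph{twisting number} $\theta$, normalized so that the slit twist adds $1$. The class of $\theta$ modulo $2$ records the direction in the universal cover. Disjoint ends satisfy $|\theta-\theta'|\le1$.

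\begin{lemma}\label{lem:int}
Let $\hat\alpha$ be a geodesic lift of a graded arc test $\alpha\subset\Sigma_C$. Then $n(\alpha)$ is the sum of the following terms.
\begin{enumerate}[label=\rm(\alph*)]
\item Each line $\ell$ crossing the interior of $\hat\alpha$ gives $\dim V_\ell$.
\item Let $\ell\not\supset\hat\alpha$ pass through an end of $\hat\alpha$. Each eigenspace of the half turn on $V_\ell$ gives its dimension, unless $\theta\in I+2\ZZ$. Here $I$ is an open interval of length one, bounded by the directions of $\ell$. The other eigenspace has the interval $I+1$.
\item If $\hat\alpha\subset\ell$, then $\ell$ gives the dimension of the cone of the projection $V_\ell^{\epsilon_1}\to V_\ell^{\epsilon_2}$. These are eigenspaces of the half turns at the two ends, and $\epsilon_k$ changes sign when the twisting number of the $k$-th end changes by one.
\end{enumerate}
\end{lemma}

This is proved in \S\ref{sec:proof}. It shows in particular that $n(\lambda)$ does not depend on the side chosen in Lemma~\ref{lem:L}.

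\subsection{Domains}
A \emph{wall system} for $C$ is a set $w$ of disjoint, pairwise non-isotopic closed tests in $\Sigma_C$. It divides $\Sigma_C$ into \emph{domains}. A domain is \emph{special} if it is a special disc, and \emph{ordinary} otherwise. The walls of an ordinary domain count as tests in it.

Let $C'$ be a second cut, disjoint from $w$ and from the interior of $C$, possibly parallel to $C$. It divides the ordinary domains with decorations into \emph{pieces}. Every piece has a \emph{dissection}. By this we mean a connected system of disjoint arc tests through all its decorations, cutting it into polygons with exactly one foot and annuli around walls. Indeed, if the piece has at least two decorations, start with any such system of arcs and slide the L-arcs along adjacent closed arcs. If it has only one, take an L-arc around each wall together with non-separating L-arcs. These are tests because the domain is ordinary.

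\begin{definition}
A graded arc test is \emph{clear} if $n(\alpha)=0$. A graded closed test in $\Sigma_C$ is \emph{clear} if no line crosses its geodesic transversally.
\end{definition}

\begin{lemma}\label{lem:closed}
Let $C,C'$ have disjoint interiors and avoid a graded closed test $c$. Then $c$ is clear for $C$ if and only if it is clear for $C'$. Clearness is invariant under $\LL$.
\end{lemma}
\begin{proof}
Take $w=\emptyset$. A dissection of the piece containing $c$ has an arc $\alpha$ that crosses $c$ essentially. Grade $\alpha$ so that $c$ is the highest lift it crosses. Let $D_c$ be the Dehn twist. In Lemma~\ref{lem:int} for $D_c^m(\alpha)$, the terms (b) and (c) are bounded in $m$. The term (a) is unbounded exactly when a line crosses $c$, by the usual estimate for intersection numbers under Dehn twists. So for either cut, $c$ is clear if and only if $n(D_c^m\alpha)$ is bounded.
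\end{proof}

\begin{lemma}\label{lem:interior}
Let $R$ be a graded ordinary domain that is not a pair of pants without decorations. All tests in $R$ are clear if and only if no line meets the interior of its geodesic representative.
\end{lemma}
\begin{proof}
Sufficiency follows from Lemma~\ref{lem:int}. Conversely, suppose a line passes through an interior cone point. Since $R$ is ordinary, some arc test $\alpha$ has an end there that is transverse to the line. By (b), $\alpha$ or its slit twist is not clear. Any other line meeting the interior crosses a test, because the tests fill $R$.
\end{proof}

The following key proposition is also proved in \S\ref{sec:proof}.

\begin{proposition}\label{pp:key}
Let $R$ be a graded ordinary domain. There are disjoint special discs $D_1,\dots,D_r\subset R$ and a finite family $K$ of curves in $R'=R-\bigcup\operatorname{int}D_i$, closed or ending at feet, walls or the $\partial D_i$, such that up to isotopy:
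\begin{enumerate}[label=\arabic*$^\circ$.]
\item every clear test in $R$ lies in $R'$ or is an arc in some $D_i$;
\item a test in $R'$ that avoids $K$ is clear;
\item a system of disjoint clear tests in $R'$ can be moved off $K$ by a product of even powers of slit twists, provided that no connected component of the system consists of the two arcs of a tube.
\end{enumerate}
\end{proposition}

\section{States and moves}\label{sec:moves}

\subsection{States}
\begin{definition}
A \emph{state} consists of a cut, a wall system, a grading of each ordinary domain, and two gradings of each special domain, one for each tube. States are taken up to isotopy and the action of $\LL$. A state is \emph{clear} if all tests in its ordinary domains and all arcs in its tubes are clear.
\end{definition}

We may \emph{insert} a new wall into an ordinary domain, using the induced gradings. This preserves clearness. A clear state is \emph{reduced} if it does not arise in this way from another clear state.

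\begin{lemma}\label{lem:red}
Every clear state arises by insertions from a unique reduced state, called its reduction.
\end{lemma}
\begin{proof}
Consider the walls whose individual deletion gives a clear state. We must show that they can be deleted together. The gradings match across each of them. The interior of a merged domain is covered by the interiors of the domains created by single deletions. None of those is a pair of pants without decorations, so Lemma~\ref{lem:interior} applies.
\end{proof}

\subsection{Moves in ordinary domains}
Let $R$ be an ordinary domain with decorations. An \emph{elementary move} replaces $C$ inside $R$ by a cut $C'$ that divides $R$ into two unions of pieces, $U$ and $V$. We require $U$ to lie on the positive side of $C$ and on the negative side of $C'$. The part $V$ lies on the other sides and contains $R\cap\partial\surf$. The new grading is the old one on $V$ and $q$ times the old one on $U$. These agree across $C$.

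If $R$ has no decorations, we take $U=\emptyset$ or $U=R$, with the same rule for gradings.

There are three basic examples. In the \emph{trivial} move, $U$ consists of thin bigons along $C$. In the \emph{full} move, $V$ is thin and every test $\alpha$ becomes $q\alpha$. If $U$ is a neighbourhood of a closed arc $e$ together with the bigons, the move is the action of $B_e^{-1}$.

\begin{lemma}\label{lem:legal}
Suppose all tests in $R$ are clear. The same holds after an elementary move if and only if $q\alpha$ is clear for every test $\alpha\subset U$.
\end{lemma}
\begin{proof}
Necessity follows from Lemma~\ref{lem:closed}, since each such $q\alpha$ is a test in the new domain. For sufficiency we may assume that $R$ has decorations. Choose a dissection of every piece. Their polygons are glued in pairs along the arcs of $C$, so together they form a dissection of the new domain. It consists of clear tests.

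Apply Proposition~\ref{pp:key} to the new domain. The dissection is connected and does not lie in a special disc, so $r=0$ by $1^\circ$. By $3^\circ$, $K$ avoids a dissection. Hence each curve of $K$ is inessential or homotopic into a wall. By $2^\circ$, all tests are clear.
\end{proof}

\subsection{Moves in special domains}
There are six \emph{tube moves} in a tube $\{e,e'\}$:
\begin{itemize}
\item the trivial move;
\item the \emph{twist} at $e$, which applies $B_e^{-1}$ to the state, and the twist at $e'$;
\item the \emph{cotwist} at $e$, which applies $B_e$ and multiplies the grading of this tube by $q$, and the cotwist at $e'$;
\item the full move, which multiplies the grading of this tube by $q$.
\end{itemize}
Order them with the trivial move least, the full move greatest, and the other four incomparable. The twist and the cotwist at $e$ compose, in either order, to the full move. So a larger move is always a smaller one followed by a tube move. By \eqref{eq:comm} and Lemma~\ref{lem:tube}, moves in the two tubes commute and do not change the objects of the other tube.

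\begin{lemma}\label{lem:max}
Among the moves that keep a clear tube clear, there is a greatest one.
\end{lemma}
\begin{proof}
Put $Z=F(qX_{\tilde e})$ and $Z'=F(qX_{\tilde e'})$. Lemma~\ref{lem:tube} gives maps $Z\to Z'$ and $Z'\to Z$ with zero compositions. By \eqref{eq:rep}, the object of $B_e(e')$ is a cone on $X_{\tilde e}\oplus q^{-1}X_{\tilde e}\to X_{\tilde e'}$, up to shifts of the summands, and dually for $B_e^{-1}(e')$. So the twist at $e$ is clear exactly when $Z=0$. The cotwist at $e$ is clear exactly when $Z'\to Z$ is invertible. Any two of the four resulting conditions force $Z=Z'=0$, and then the full move is clear.
\end{proof}

\begin{lemma}\label{lem:convert}
Let $D$ be a special disc whose boundary avoids both cuts of an elementary move. Insert the wall $\partial D$. If $\partial D\subset V$, the move in $D$ becomes a twist or the trivial move in each tube, and every such pair arises. If $\partial D\subset U$, it becomes a cotwist or the full move in each tube. In the case of a cotwist, $U$ contains no arc of that tube.
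\end{lemma}
\begin{proof}
Let $\partial D\subset V$. Since $U\cap D$ has no closed frontier curve, it is trivial, or a neighbourhood of one arc, or a neighbourhood of two arcs $e,L_k(e)$ and the slit between them. The move in $D$ is then the identity, $B_e^{-1}$, or $B_e^{-1}B_{L_k(e)}^{-1}$ modulo $\LL$.

If $\partial D\subset U$, then $V\cap D$ has one of these three forms. Following the move by the twists at the arcs of $V\cap D$ gives the full move in $D$. This proves the second claim. The complement in $D$ of the second form contains only closed arcs of the other tube, and that of the third form contains none.
\end{proof}

\subsection{Confluence}
For reduced states, write $x\to y$ if $y$ is obtained as follows. Insert walls into $x$. Make an elementary move in each ordinary domain and a tube move in each tube, so that the result is clear. Then take the reduction.

\begin{proposition}\label{pp:triangle}
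For every reduced state $x$ there is a reduced state $x^\bullet$ such that $x\to y$ implies $y\to x^\bullet$.
\end{proposition}
\begin{proof}
\emph{Step 1: the largest move.} Let $w$ be the wall system of $x$. For each ordinary domain $R$, apply Proposition~\ref{pp:key} to $qR$, and put $K$ in minimal position. Remove from $R'$ a regular neighbourhood of the union of $K$, $\partial\surf$ and the negative side of $C$. Discard the components that contain no test, keeping only thin bigons along the positive side of $C$. The result is a subsurface $U^\bullet$ whose tests are exactly those in $R'$ that avoid $K$. Its frontier consists of arcs from decorations to feet and of closed tests.

Let $w^\bullet$ consist of $w$, the curves $\partial D_i$ and these closed tests. In the domains of $w^\bullet$ define a move $\mu^\bullet$ as follows.
\begin{itemize}
\item In an ordinary domain with decorations, use the frontier arcs of $U^\bullet$ as the new cut.
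\item In a domain without decorations, make the full move if the result is clear, and the trivial move otherwise.
\item In each tube, make the move of Lemma~\ref{lem:max}.
\end{itemize}
The result is clear by $2^\circ$ and Lemma~\ref{lem:legal}. Let $x^\bullet$ be its reduction.

\emph{Step 2: removing superfluous walls.} Let $\mu$ be a move giving $x\to y$, with walls $w'\supset w$. Let $U$ be the union of its subsurfaces in ordinary domains. By Lemma~\ref{lem:legal}, $q\alpha$ is clear for each test $\alpha\subset U$.

Suppose $\mu$ makes a cotwist or a full move inside a new special wall $c$. Then $qc$ is clear too. Indeed, after the move both arcs of that tube are clear, and their twisting numbers differ by one at each end. So no line crosses their segment, even at its ends, and Lemma~\ref{lem:closed} applies.

Call $c\in w'-w$ superfluous if $qc$ is not clear and $c$ is not one of the $\partial D_i$. Each side of such a wall lies outside $U$ in an ordinary domain, or is a special domain with only twists and trivial moves. By Lemma~\ref{lem:convert}, we can omit all superfluous walls and still have a move. Its result is clear by Lemma~\ref{lem:legal}, and it has the same reduction. So assume there are no superfluous walls.

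\emph{Step 3: comparing the moves.} Each wall in $w'-w$ now is a $\partial D_i$ or lies in $U^\bullet$. Choose dissections of the pieces of $U$. By $1^\circ$, each lies in some $D_i$ or in $R'$. None is a tube, since its domain would then be special. So by $3^\circ$, after applying an element of $\LL$ that fixes $x$, those in $R'$ avoid $K$. Their pieces then lie in $U^\bullet$, up to collars of walls.

A domain without decorations contained in $U$ is filled by closed tests that avoid $K$, unless it is a pair of pants. In the latter case it lies in $U^\bullet$ or is itself a domain of $w^\bullet$. In every case $\mu^\bullet$ makes the full move on it.

It follows that $w''=w'\cup w^\bullet$ is a wall system avoiding the cuts produced by $\mu$ and by $\mu^\bullet$. Express both moves using $w''$, by Lemma~\ref{lem:convert}. In each ordinary domain, the subsurface of $\mu$ lies in that of $\mu^\bullet$.

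We claim that in each tube $\mu^\bullet$ is the greatest clear move. This needs checking only inside a special wall in $w'-w^\bullet$. Such a wall lies in $U^\bullet$, so $\mu^\bullet$ is the full move or a cotwist in each of its tubes. In the second case $U^\bullet$ contains no arc of that tube, so by $3^\circ$ the full move is not clear. This proves the claim.

\emph{Step 4: the residual move.} The result of $\mu$, with walls $w''$, is obtained from $y$ by insertions. In each ordinary domain, the difference of the two subsurfaces defines an elementary move. In each tube, a tube move completes $\mu$ to $\mu^\bullet$. Together these give the result of $\mu^\bullet$ with walls $w''$. It is clear, and its reduction is $x^\bullet$.
\end{proof}

Call a reduced state $x$ \emph{terminal} if $x\to y$ implies $y=x$.

\begin{corollary}\label{cor:terminal}
Two terminal states joined by a chain of moves and inverse moves are equal.
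\end{corollary}
\begin{proof}
If $x\to y$ and $x\to y'$, then $y\to x^\bullet$ and $y'\to x^\bullet$. By induction, any two states joined by a chain can be moved to a common state.
\end{proof}

\section{Braid twists and spherical twists}\label{sec:main}

\subsection{The graded statement}
\begin{theorem}\label{thm:graded}
Let $g$ be a word in the $B_e$, $e\in G$. If $T_gP_{\tilde e}\cong P_{\tilde e}$ for all lifted edges, then $g\in\LL$.
\end{theorem}
\begin{proof}
Let $x_0$ be the state with cut $C_0$, no walls, and the sheet of degree $0$. By \eqref{eq:rep}, $F$ vanishes on this sheet, so $x_0$ is clear. On the next sheet $F(iE)=\Hom^\bullet_A(A,E)^\vee$. The lines there are dual to the edges of $G$, and no test is clear. By Step~2 of the proof of Proposition~\ref{pp:triangle}, $x_0$ is terminal. The graph $gG$ carries the same objects as $G$, so $gx_0$ is terminal as well.

Let $\tau$ be the full move on states without walls. It is invertible, commutes with $\BT$, and multiplies the grading of each test by $q$. Let $g_k$ run through the initial subwords of $g$. For large $m$, $F$ vanishes on the edges of $g_kG$ in the sheet of $\tau^{-m}g_kx_0$, so all these states are clear. Consecutive ones differ by the elementary move along one closed arc.

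The full moves lead through clear states from $\tau^{-m}x_0$ to $x_0$, and from $\tau^{-m}gx_0$ to $gx_0$. By Corollary~\ref{cor:terminal}, $gx_0=x_0$.

Thus $g$ is, modulo $\LL$, a product of powers of the slit twists of $C_0$. An odd power exchanges the objects of two prongs, whereas $g$ fixes them. So all powers are even.
\end{proof}

\subsection{Proof of Theorem~1}\label{sec:end}
Let $\kk$ be arbitrary and let $\iota(g)$ fix the simples. By Lemma~\ref{lem:enlarge} we may take $\TT$ as in \S\ref{sec:ini}. Using that lemma again, we attach a long tail of triangles that does not occur in the word $g$.

By totalization, $T_gP_{\tilde e}\cong h_eP_{\tilde e}[n_e]$ for some $h_e\in H$ and $n_e\in\ZZ$. The morphisms between adjacent edges force $(h_e,n_e)$ to be independent of $e$. It is trivial at the end of the tail. So $T_gP_{\tilde e}\cong P_{\tilde e}$ for all $\tilde e$.

If $\operatorname{char}\kk=p>0$, note that $\EE$ and the complexes $T_gP_{\tilde e}$ are defined over the local ring $\ZZ_{(p)}$. A minimal complex over this ring stays minimal modulo $p$. So these complexes have a single term over $\ZZ_{(p)}$, and hence in characteristic $0$. Theorem~\ref{thm:graded} now gives $g\in\LL$.\qed

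\section{On the space of stability conditions}

Let $\surf$ have non-empty boundary and be amenable in the sense of \cite[Definition~9.3]{BS}. This excludes finitely many small surfaces. Let $\Stap$ be the component of the space of stability conditions on $\D_{fd}(\Gamma_\TT)$ that contains those with the standard heart.

By \cite[Theorems~1.2 and~9.9]{BS}, $\Stap$ is a regular cover of $\FQuad(\surf)$. Its deck group is $\ST(\Gamma_\TT)/N$, where $N$ consists of the elements acting trivially on $\Stap$. So there is an exact sequence
\[1\to\pi_1\Stap\to\pi_1\FQuad(\surf)\to\ST(\Gamma_\TT)/N\to1.\]

\begin{corollary}\label{cor:stab}
The space $\Stap$ is simply connected, and $\ST(\Gamma_\TT)$ acts faithfully on it.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:QZ} the middle group is $\BTv(\surfo)$. Its generators are the double flips, which lift to double simple tilts. So the map to the deck group is induced by $\iota$. An element of $N$ fixes the standard heart and all central charges, hence every simple. Now apply Theorem~1.
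\end{proof}

\section{Proofs of Lemma~\ref{lem:int} and Proposition~\ref{pp:key}}\label{sec:proof}

\subsection{Proof of Lemma~\ref{lem:int}}
If both ends of $\alpha$ are outer, its object is a chord and (G2) is the claim.

Suppose one end is inner, so that the object is a summand $W(x)$ of a chord $(x,jx)$. Lines that miss the cone point come in pairs $\{\ell,j\ell\}$. If such a pair crosses the chord, it gives $\dim V_\ell$ to each summand, and exactly one of its members crosses $\hat\alpha$. This is (a).

If $\ell$ passes through the cone point, an eigenspace of $V_\ell$ contributes to exactly one of $W(x)$ and $W(jx)$. By the triangles in (G1), its contributions to $W(x)$ and $W(y)$ agree when $x$ and $y$ are on the same side of $\ell$. This is (b).

Suppose both ends are inner, with half turns $j_1,j_2$. Take a triangle on $\hat\alpha$ with outer apex $x$, and let $a_k=(x,j_kx)$. Number the ends so that the angle at $x$ gives $a\colon F(a_1)\to F(a_2)$, and put $b=j_2aj_1$. By Lemmas~\ref{lem:dict} and~\ref{lem:L}, $F(X_{\tilde\alpha})$ is the cone of the component $F(a_1)^{\epsilon_1}\to F(a_2)^{\epsilon_2}$ of $a$. The cone of $a+\epsilon_1\epsilon_2b$ is the sum of this cone and the one with both signs reversed.

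The translates of $a_1,a_2$ under $\langle j_1,j_2\rangle$ form a zigzag along the axis through $\hat\alpha$. Up to sign, $b$ is the angle at the other corner of the zigzag. We decompose $F$ according to orbits of lines under this group. The axis itself gives (c).

Any other line crosses finitely many consecutive chords of the zigzag. Its translates under $j_1j_2$ give a string representation of the Kronecker quiver $(a,b)$. If the line misses the axis, the string has even length and $a\pm b$ is invertible. Otherwise the length is odd and the cone of $a\pm b$ is one-dimensional.

For a line crossing the axis away from the cone points, the half turns exchange two such strings. The orbit then gives $\dim V_\ell$ to $n(\alpha)$, and exactly one of its members crosses $\hat\alpha$. This is (a).

Finally let $\ell$ pass through the first end. Each eigenvector gives $0$ or $1$. Modulo $2$, this is the sum of the contributions of its orbit to the other two sides of the triangle. The lines of the orbit other than $\ell$ cross both of those sides or neither. The line $\ell$ crosses the opposite side exactly when it separates $x$ from $\hat\alpha$. So rule (b) for the side ending at $x$ becomes rule (b) for $\hat\alpha$. The second end is symmetric.\qed

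\subsection{Proof of Proposition~\ref{pp:key}}
A line through two cone points projects to a geodesic segment. Call the segment \emph{exceptional} if its ends are different cone points and both eigenspaces are non-zero at each end. By Lemma~\ref{lem:int}(a,b), a clear test is disjoint from such a segment or parallel to it.

Let the $D_i$ be neighbourhoods of those exceptional segments that are parallel to a clear arc in $R$. By the same argument they are pairwise disjoint. This gives $1^\circ$.

Now project to $\Sigma_C$ the lines that meet a lift of $R$. Where the image ends at a cone point, let it end at the puncture of the slit. Take one copy for each choice of a non-zero eigenspace at each such end. Twist each end so that it misses the arcs with $\theta\in I$, where $I$ is the interval of its eigenspace. We are free to translate each $I$ by $2\ZZ$. At each slit we do this so that all the intervals have a common point, whenever that is possible. Their intersection $J$ then satisfies $J+2\ZZ=\bigcap(I+2\ZZ)$. Let $K$ be the trace of these curves on $R'$.

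Consider a test in $R'$. A closed test is clear exactly when it avoids $K$. An arc that is not parallel to a line is clear exactly when its geodesic crosses no line and its twisting numbers lie in $J+2\ZZ$. It avoids $K$ exactly when, in addition, they lie in $J$.

Now let the arc be parallel to a line $\ell$. First suppose both eigenspaces of $V_\ell$ are non-zero at some end. Then the arc meets one of the copies of $\ell$ in $K$, and it is not clear:
\begin{itemize}
\item for an L-arc, this follows from (b), applied to the other end of the segment at the same cone point;
\item for an exceptional segment, it follows from the choice of the $D_i$;
\item otherwise $V_\ell$ contains two characters of $\langle j_1,j_2\rangle$ that differ in one sign, and (c) is non-zero.
\end{itemize}
In the remaining case $V_\ell$ is a multiple of one character. Then (c) vanishes for exactly two of the four pairs of signs, namely when both eigenspaces vanish or neither does. By rule (b) for the sides of a triangle on the arc, these are the two arcs that run along either side of the copy of $\ell$ in $K$, up to even slit twists. This proves $2^\circ$. It also proves $3^\circ$ for a single test, whose twisting numbers have to be moved into the closures $\bar J$.

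For a system of disjoint clear tests, consider a slit at which $K$ has ends. The twisting numbers there lie in $\bar J+2\ZZ$ and differ by at most $1$. So they lie in one translate of $\bar J$, unless they are the two ends of a gap of length one.

In that case the arcs at this slit are parallel to one segment and form a tube. Compare them with the disjoint pair running along the two sides of the copy of this segment in $K$. Changing one arc of that pair by a double twist at just one slit makes the two arcs cross. So the same gap occurs at the other slit. The tube is then a connected component of the system, which is excluded. Hence one even power of each slit twist moves all the tests off $K$.\qed

\section{Further studies}\label{sec:further}

The case not settled here is that of closed surfaces with punctures. The element $q$ of infinite order exists on a closed surface of genus $g$ only if $|\Tri|=|\PP|$, that is, if $4g-4+|\PP|=0$. So our proof does not apply. We expect $\Stap$ to be simply connected there too, but have not proved it. With boundary, Corollary~\ref{cor:stab} cannot in general be strengthened to contractibility; see \cite{CHQY}.

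\end{document}
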